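\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheoremstyle{quoted}{}{}{\itshape}{}{\bfseries}{}{5pt}{\thmname{#1} \thmnote{#3}.}
\theoremstyle{quoted}
\newtheorem*{quotedtheorem}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Nbd}{\mathrm{Nbd}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\shco}{\mathrm{sc}}
\newcommand{\Fill}{\mathrm{Fill}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}

\title{Shadow-complexity and Gromov norm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K40, 57Q15; Secondary 53C23, 20J05.}

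\begin{document}

\begin{abstract}
The shadow-complexity $\shco(W)$ of a closed $4$-manifold $W$ counts the true vertices of a simplest $2$-skeleton, and it takes no account of the $3$- and $4$-handles. We show that it nevertheless controls the Gromov norm: there is a universal constant $C$ such that $\|W\|\leq C\,\shco(W)\log(2+\shco(W))$. Apart from the logarithm, this is the $4$-dimensional counterpart of an inequality of Costantino and Thurston, and its order is optimal. More generally, we bound $\|W\|$ in the same way by the Gromov norm of the link exterior of any Kirby diagram of $W$, whatever the framings are. Both results rest on an isoperimetric inequality for $3$-cycles in free groups that does not involve the lengths of words.
\end{abstract}
\maketitle

\section{Introduction}
A \textit{shadow} of a closed $4$-manifold is a simple polyhedron that carries its $0$-, $1$- and $2$-handles (see Definition~\ref{def:shadow}). The notion is due to Turaev \cite{Tur94}, and the least number of true vertices of a shadow is Costantino's \textit{shadow-complexity} $\shco$ \cite{Cos06}. The analogous invariant of $3$-manifolds has a geometric meaning. Costantino and Thurston \cite{CT08} proved that
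\[
C^{-1}\|M\|\leq\shco(M)\leq C\|M\|^2
\]
for every closed $3$-manifold $M$, where $\|M\|$ is the Gromov norm; see also \cite{IK17}. In dimension $4$, the manifolds of the lowest complexities have been described \cite{Cos06,Mar11,KMN22}, and $\shco$ is known to be unbounded \cite{KMN22}. Naoe and Ogawa \cite{NO24}, who point out the contrast with the geometric picture in dimension $3$, introduced weighted versions $\shco_r\geq\shco$ and bounded the trisection genus by $2+2\shco_{1/2}$. The purpose of this paper is to bring the Gromov norm into the $4$-dimensional theory.

The \textit{Gromov norm} $\|W\|$ is the $\ell^1$-seminorm of the real fundamental class of $W$ \cite{Gro82}. It is proportional to the volume for hyperbolic manifolds, and it is at most the number of top-dimensional simplices in a triangulation. Chu and Tillmann \cite{ChT19} bounded it by the trisection genus for Einstein $4$-manifolds. For $r>0$ the invariant $\shco_r$ is finite-to-one \cite{NO24,Mar05}, so it bounds $\|W\|$ through some unspecified function. This argument does not apply to $\shco$. To our knowledge, no explicit bound for $\|W\|$ in terms of any of these complexities was available. Our main theorem is the following.

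\begin{quotedtheorem}[\ref{thm:shadow}]
There is a constant $C$ such that every closed $4$-manifold $W$ satisfies
\[
\|W\|\leq C\,\shco(W)\log\big(2+\shco(W)\big).
\]
\end{quotedtheorem}

Finite coverings show that nothing can be gained beyond the logarithm. The theorem determines, up to this factor, the growth of $\shco$ in the coverings of any $4$-manifold with positive Gromov norm (Corollary~\ref{cor:covers}). We deduce it from a stronger statement, which compares Gromov norms in dimensions $3$ and $4$.

\begin{quotedtheorem}[\ref{thm:link}]
There is a constant $C$ with the following property. If $E$ is the exterior of the attaching link of the $2$-handles in a handle decomposition of a closed $4$-manifold $W$, then
\[
\|W\|\leq C\,\|E\|\log\big(2+\|E\|\big).
\]
\end{quotedtheorem}

Thus the hyperbolic volume of a Kirby diagram bounds the Gromov norm of the closed manifold, with no reference to the framings or to the attaching spheres of the $3$-handles. These spheres are the source of the difficulty. A shadow with few true vertices gives a short $3$-cycle in the free fundamental group of the $3$- and $4$-handles, but the edges of this cycle may be very long words, and the cycle has to be filled efficiently. By Matsumoto and Morita \cite{MM85}, a linear filling inequality for all such cycles amounts to the vanishing of the fourth bounded cohomology of free groups, which is not at our disposal (cf. \cite{FLM23}). We prove instead the following inequality, in which neither the rank of the group nor the lengths of the words appear.

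\begin{quotedtheorem}[\ref{thm:free}]
There is a constant $C$ such that, in any free group, a real $3$-cycle $z$ made of $N$ simplices bounds a $4$-chain of $\ell^1$-norm at most $C\|z\|\log(2N)$.
\end{quotedtheorem}

Nothing of this kind holds in degree $1$, since the stable commutator length is unbounded. The proof begins with the aligned chains of Bucher and Monod \cite{BM19}. We then give random heights to the positions in each word, as is done for the randomized search trees of Seidel and Aragon \cite{SA96}, and bisect the range of heights repeatedly. Each bisection has bounded cost, and a given simplex is likely to disappear after about $\log N$ of them. Cutting words into pieces in order to construct primitives also appears in Heuer's work on cup products \cite{Heu20}. Our way of discarding amenable parts of a manifold goes back to Gromov \cite{Gro82}.

\section{Preliminaries}
\subsection{Assumptions and notation}
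\begin{itemize}
\item Manifolds are compact, connected, oriented and smooth, unless they are described otherwise.
\item A regular neighborhood of $A$ in $B$ is written $\Nbd(A;B)$.
\item The letter $C$ stands for a positive constant that depends on no data. Its value may change from one occurrence to the next. Logarithms are natural.
\item A handle decomposition of a closed $4$-manifold has one $0$-handle and one $4$-handle, and the handles are attached in order of index.
\end{itemize}

\subsection{Simple polyhedra and shadows}
A \textit{simple polyhedron} is a compact connected polyhedron $X$ that is locally a plane, a half-plane, three half-planes with a common edge, or the cone over the $1$-skeleton of a tetrahedron. The cone points of the last model are the \textit{true vertices}, and $c(X)$ denotes their number. The last two models contribute the \textit{singular set} $S(X)$, the half-planes contribute the \textit{boundary} $\partial X$, and the components of $X\setminus S(X)$ are the \textit{regions}.

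\begin{definition}\label{def:shadow}
A \textit{shadow} of a closed $4$-manifold $W$ is a locally flat simple polyhedron $X\subset W$ such that $W\setminus\Int\Nbd(X;W)$ is a $4$-dimensional $1$-handlebody. The \textit{shadow-complexity} $\shco(W)$ is the least value of $c(X)$ over all shadows $X$ of $W$.
\end{definition}

Shadows always exist \cite{Tur94}. The neighborhood $M_X=\Nbd(X;W)$ has a projection $\pi:M_X\to X$ that is a disk bundle over the regions. We use the following description of its boundary, in which $v_8$ is the volume of the regular ideal hyperbolic octahedron.

\begin{theorem}[Costantino and Thurston {\cite[Section 3]{CT08}}]\label{thm:CT}
Let $S$ be a component of $S(X)$ containing $m$ true vertices. The $3$-manifold $\partial M_X\cap\pi^{-1}(\Nbd(S;X))$ is bounded by tori. It is Seifert fibered if $m=0$, and its interior is hyperbolic of volume $2mv_8$ if $m>0$.
\end{theorem}

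\subsection{Chains on a set}
For a set $V$, let $C_k(V)$ be the real vector space generated by the \textit{simplices} $(v_0,\ldots,v_k)\in V^{k+1}$, subject to the rule that exchanging two entries changes the sign. In particular, a $k$-chain that involves at most $k$ points is zero. We give $C_*(V)$ the usual boundary operator $\partial=\sum(-1)^i\partial_i$ and the $\ell^1$-norm $\|\cdot\|$. The \textit{cone} with apex $v$ is defined by $v*(v_0,\ldots,v_k)=(v,v_0,\ldots,v_k)$. It does not increase norms, and $\partial(v*y)=y$ for every cycle $y$ of positive degree. An average of points may also serve as an apex.

We call an operator \textit{bounded} if the norm of the image of a $k$-simplex is at most a number depending only on $k$. All our homotopies are constructed as follows.

\begin{lemma}\label{lem:cone}
Let $D$ be a chain map from a complex of simplices to $C_*(V)$ that vanishes in degree $0$, and choose an apex $v_\sigma$ for each simplex $\sigma$. Set $H=0$ in degree $0$ and
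\[
H\sigma=v_\sigma*(D\sigma-H\partial\sigma)
\]
in higher degrees. Then $\partial H+H\partial=D$. If $D$ is bounded, so is $H$.
\end{lemma}
\begin{proof}
By induction on the degree, $D\sigma-H\partial\sigma$ is a cycle and $\|H\sigma\|\leq\|D\sigma\|+\sum_i\|H\partial_i\sigma\|$.
\end{proof}

When a group $F$ acts on $V$, we write $C_*(V)_F$ for the complex of coinvariants with the quotient norm. If $F$ is free and acts freely, then $C_*(V)$ is a free resolution of $\R$, so $C_*(V)_F$ has no homology in degrees $\geq2$. For a $3$-cycle $z$ of this complex, we set
\[
\Fill(z)=\inf\{\|y\|\mid y\in C_4(V)_F,\ \partial y=z\}.
\]

\subsection{Gromov norm}
The \textit{Gromov norm} $\|M\|$ of an $n$-manifold $M$ is the infimum of the $\ell^1$-norms of the real singular cycles representing the fundamental class in $H_n(M,\partial M;\R)$. It is multiplicative under finite coverings.

The next theorem combines three standard facts: the duality between the Gromov norm and bounded cohomology, Gromov's mapping theorem, and the isometric computation of bounded cohomology by alternating cochains on a set with amenable stabilizers.

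\begin{theorem}[{\cite{Gro82}, \cite[Chapters 4--6]{Fri17}}]\label{thm:duality}
Let $W$ be a triangulated closed $4$-manifold, and let $G=\pi_1(W)$ act on a set $U$ with amenable stabilizers. Take an equivariant map from the vertices of the universal cover $\widetilde W$ to $U$. Choose one lift of each positively oriented $4$-simplex of $W$, and let $w\in C_4(U)$ be the sum of their images. Then $\|W\|$ is the supremum of $c(w)$ over all $G$-invariant cocycles $c:C_4(U)\to\R$ of norm at most $1$.
\end{theorem}

For $3$-manifolds whose boundary is empty or consists of tori, we use the following facts. Here $v_3$ is the volume of the regular ideal hyperbolic tetrahedron.
\begin{enumerate}
\item[(G1)] Every prime summand of $M$ is cut by tori into Seifert fibered and hyperbolic pieces, and the volumes of all the hyperbolic pieces add up to $v_3\|M\|$ \cite{AFW15,Gro82,Som81}.
\item[(G2)] The Gromov norm is subadditive under gluing along tori. In particular, Dehn filling does not increase it \cite[Section 6.5]{Thu79}.
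\item[(G3)] After the removal of its cusps and of some solid tori, a complete hyperbolic $3$-manifold of finite volume $v$ has a triangulation with at most $Cv$ tetrahedra. This is due to J{\o}rgensen and Thurston; see \cite{KR11}.
\end{enumerate}

\section{Filling $3$-cycles in free groups}
In this section, $F$ is a free group acting freely on a simplicial tree $T$ with vertex set $V$, and $C_*=C_*(V)$. The \textit{central length} $d(\sigma)$ of a $3$-simplex $\sigma=(v_0,v_1,v_2,v_3)$ is the largest of the distances between the segments $[v_i,v_j]$ and $[v_k,v_l]$, where $\{i,j,k,l\}=\{0,1,2,3\}$. It is the length of the middle bar of the H-shaped subtree spanned by $\sigma$. We call
\[
\delta(\sigma)=\log\max\{1,d(\sigma)\}
\]
the \textit{scale} of $\sigma$. We will see that the cost of filling a cycle is governed by the number of scales that occur in it, and not by their sizes.

\subsection{Aligned chains}
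Let $O_k$ be the real vector space with basis the sequences $[x_0,\ldots,x_k]$ of distinct vertices that lie on a geodesic in this order. These spaces form a chain complex, with an obvious chain map $\iota:O_*\to C_*$. We order the vertices of $[x_0,x_k]$ from $x_0$ to $x_k$. The sets of vertices
\[
G_i=(x_{i-1},x_i]\qquad(1\leq i\leq k)
\]
are the \textit{gaps} of the simplex, and their union $(x_0,x_k]$ is its \textit{span}. The following reduction is essentially due to Bucher and Monod \cite{BM19}. We include the proof because we need to follow the central length.

\begin{lemma}\label{lem:aligned}
There are an equivariant chain map $\psi:C_*\to O_*$ and a bounded equivariant operator $h$ with $\mathrm{id}-\iota\psi=\partial h+h\partial$. For a $3$-simplex $\sigma$, we have $\|\psi\sigma\|\leq6$, and every simplex of $\psi\sigma$ satisfies $|G_2|=d(\sigma)$.
\end{lemma}
\begin{proof}
For $\sigma=(v_0,\ldots,v_k)$, let $p_{ij}$ be the nearest point projection onto $[v_i,v_j]$. Set $\varphi=\mathrm{id}$ in degree $0$ and $\varphi\sigma=\sum_{i<j}p_{ij}\sigma$ for $k\geq1$. Then $\varphi=\mathrm{id}$ in degree $1$ as well, and for $k\geq2$ we have
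\[
\partial\varphi\sigma-\varphi\partial\sigma=\sum_{i\ne j}(-1)^ip_{ij}\partial_i\sigma.
\]
Suppose that the term indexed by $(i,j)$ is not zero. Among the vertices other than $v_i$, let $v_l$ be the one whose projection $m$ to $[v_i,v_j]$ is nearest to $v_i$. Then $l\neq j$ and $p_{lj}(v_i)=m$, and $p_{lj}$ agrees with $p_{ij}$ on the vertices other than $v_i$ and $v_l$. Hence $(i,j)\mapsto(l,j)$ is an involution on the non-zero terms. The two paired terms are the signed $i$-th and $l$-th faces of a tuple whose $i$-th and $l$-th entries both equal $m$, so they cancel. Thus $\varphi$ is a chain map. Lemma~\ref{lem:cone}, with the average of the vertices of $\sigma$ as apex, gives a bounded equivariant $h$ with $\mathrm{id}-\varphi=\partial h+h\partial$.

The image of $\varphi$ lies in $\iota(O_*)$. On this subcomplex, $\iota$ has the section
\[
s(x_0,\ldots,x_k)=\tfrac12\big([x_0,\ldots,x_k]+(-1)^{k(k+1)/2}[x_k,\ldots,x_0]\big),
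\]
which is a chain map. Set $\psi=s\varphi$. If $k=3$ and $p_{ij}\sigma\ne0$, then the two remaining vertices project to distinct interior points of $[v_i,v_j]$, and the distance between these points is $d(\sigma)$. This proves the last assertion.
\end{proof}

\subsection{Polygons}
In this subsection we fix an oriented segment of $T$ and consider only the simplices of $O_*$ that lie on it in increasing order. Let $Q$ be a set of vertices of the segment. We denote by $Q_\sigma$ the intersection of $Q$ with the span of $\sigma$.

\begin{definition}
An operator $A$ with values in $C_*$ is \textit{$Q$-local} if it vanishes in degree $0$ and, for each simplex $\sigma$ of degree $k\geq1$,
\begin{itemize}
\item $A\sigma$ involves only points of $Q_\sigma$,
\item $A\sigma$ depends only on the sequence $(Q\cap G_1,\ldots,Q\cap G_k)$, and
\item $A\sigma=0$ whenever a member of this sequence is empty.
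\end{itemize}
\end{definition}

If $A$ has these properties in degree $k-1$, then $A\partial$ has them in degree $k$. Indeed, when $Q\cap G_i=\emptyset$, the faces $\partial_{i-1}\sigma$ and $\partial_i\sigma$ give the same sequence and have opposite signs, while every other face still has the gap $G_i$. Consequently, inductive coning with apex $\min Q_\sigma$ preserves $Q$-locality. We interpret this cone as zero when $Q_\sigma=\emptyset$.

For an ordered set $P=\{p_1<\cdots<p_m\}$, consider the $1$-cycle
\[
\gamma(P)=(p_1,p_m)-\sum_{i=1}^{m-1}(p_i,p_{i+1}),
\]
the difference of the \textit{chord} and the \textit{path} of $P$. It is zero if $m\leq2$, and we set $\gamma(\emptyset)=0$. Define $R_Q=0$ in degree $0$, $R_Q\sigma=\gamma(Q_\sigma)$ in degree $1$, and
\[
R_Q\sigma=(\min Q_\sigma)*R_Q\partial\sigma
\]
in higher degrees. By induction, $R_Q$ is a $Q$-local chain map. In the boundary of a $2$-simplex the three paths cancel except for one edge, which leaves at most four terms. Hence $R_Q$ is bounded in degrees $\geq2$, although it is not bounded in degree $1$.

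Let $Z=\{z_1<\cdots<z_m\}$ be a subset of $Q$, and set $z_0=-\infty$ and $z_{m+1}=\infty$. We call the sets $Q^i=Q\cap[z_i,z_{i+1}]$, $0\leq i\leq m$, the \textit{pieces of $Q$ cut by $Z$}. If $Q$ is drawn as a convex polygon, these pieces and $Z$ form a dissection of it. The pieces of $Q_\sigma$ cut by $Z_\sigma$ are the sets $(Q^i)_\sigma$, up to empty sets.

\begin{lemma}\label{lem:split}
There is a bounded $Q$-local operator $H_{Q,Z}$ such that
\[
R_Q-R_Z-\sum_iR_{Q^i}=\partial H_{Q,Z}+H_{Q,Z}\partial.
\]
The chain $H_{Q,Z}\sigma$ is determined by $\sigma$, $Q_\sigma$ and $Z_\sigma$.
\end{lemma}
\begin{proof}
The left-hand side $D$ is a $Q$-local chain map, and $D\sigma$ is determined by $\sigma$, $Q_\sigma$ and $Z_\sigma$. We check that $D$ is bounded.

Let $\sigma$ have degree $1$. If $Z_\sigma=\emptyset$, then $D\sigma=0$. Otherwise, the paths of the pieces of $Q_\sigma$ add up to the path of $Q_\sigma$, and the chords of all the pieces but the first and the last add up to the path of $Z_\sigma$. What remains is at most four chords, so $\|D\sigma\|\leq4$. In degrees $\geq2$, at most one piece $Q^i$ meets both $G_1$ and $G_2$. Thus $D\sigma$ has at most three non-zero summands, each of which is bounded.

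Now apply Lemma~\ref{lem:cone} with apex $\min Q_\sigma$.
\end{proof}

Let $\Phi_0$ denote $R_Q$ for the set $Q$ of all the vertices of the segment. Since $\Phi_0\sigma$ is determined by $\sigma$ alone, this defines an equivariant chain map $\Phi_0:O_*\to C_*$.

\begin{lemma}\label{lem:start}
There is a bounded equivariant operator $H':O_*\to C_{*+1}$ such that $\iota-\Phi_0=\partial H'+H'\partial$ in degrees $\geq2$.
\end{lemma}
\begin{proof}
Let $\theta:O_*\to C_*$ be the chain map that is the identity in degree $0$, sends $[x_0,x_1]$ to the sum of the edges of $T$ from $x_0$ to $x_1$, and vanishes in higher degrees. Set $D=\iota-\theta-\Phi_0$. If $x'$ is the vertex following $x_0$, then
\[
D[x_0,x_1]=(x_0,x_1)-(x_0,x')-(x',x_1).
\]
Hence $D$ is bounded, and Lemma~\ref{lem:cone} applies with apex $x_0$.
\end{proof}

\subsection{Random heights}
Fix a set $\calD\subset\R$ of $N\geq1$ numbers, and consider the probability density
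\[
f(x)=\frac1{2N}\sum_{a\in\calD}e^{-|x-a|}
\]
on $\R$. For $j\geq0$, let $\calB_j$ be the partition of $\R$ into $2^j$ intervals of equal mass. We call them \textit{bands} and write them as $[s,t)$, allowing $s=-\infty$ and $t=\infty$. Each band of $\calB_j$ is the union of two bands of $\calB_{j+1}$.

Let $\sigma$ be a simplex of $O_*$ and $\xi$ a real function on its span, whose values we call \textit{heights}. For a band $B=[s,t)$, the \textit{$B$-polygons} are the pieces of $\{\xi\geq s\}$ cut by $\{\xi\geq t\}$. Thus a $B$-polygon is a set of consecutive elements of $\{\xi\geq s\}$, and all its points except possibly the two extreme ones have heights in $B$. Define
\[
\Phi_j^\xi\sigma=\sum_{B\in\calB_j}\ \sum_{Q}R_Q\sigma,\qquad
H_j^\xi\sigma=\sum_{B\in\calB_j}\ \sum_{Q}H_{Q,\,Q\cap\{\xi\geq u_B\}}\sigma,
\]
where $Q$ runs over the $B$-polygons and $u_B$ is the point at which $B$ is divided in $\calB_{j+1}$.

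Now let the heights be independent random variables with $\mathbb P(\xi>x)=e^{-x}$ for $x\geq0$. We denote the expectations of the two chains above by $\Phi_j\sigma$ and $H_j\sigma$. They are finite chains supported on the span of $\sigma$, and they define equivariant operators on $O_*$. Since $\calB_0=\{\R\}$, the notation $\Phi_0$ agrees with the earlier one.

\begin{lemma}\label{lem:bisect}
For every $j\geq0$, we have $\Phi_j-\Phi_{j+1}=\partial H_j+H_j\partial$.
\end{lemma}
\begin{proof}
Fix $\sigma$, $\xi$ and $B=[s,t)\in\calB_j$. As $Q$ runs over the $B$-polygons, the sets $Z=Q\cap\{\xi\geq u_B\}$ run over the $[u_B,t)$-polygons, and the pieces of $Q$ cut by $Z$ run over the $[s,u_B)$-polygons. Here we disregard sets with at most one point, which contribute nothing. Also, the $B$-polygons of a face of $\sigma$, for the restricted heights, are the traces of the $B$-polygons of $\sigma$ on the span of that face. Summing the identity of Lemma~\ref{lem:split} therefore gives
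\[
\Phi_j^\xi\sigma-\Phi_{j+1}^\xi\sigma=\partial H_j^\xi\sigma+H_j^\xi\partial\sigma.
\]
The restricted heights are again independent and exponential, so we can take expectations.
\end{proof}

The following estimate is the heart of the proof.

\begin{lemma}\label{lem:decay}
Let $\sigma$ be a $3$-simplex of $O_*$. Set $n=|G_2|$ and $K=N\exp\dist(\log n,\calD)$. Then
\[
\|\Phi_j\sigma\|+\|H_j\sigma\|\leq C\min\big\{1,\sqrt{K2^{-j}}\big\}\qquad\text{for every }j\geq0.
\]
\end{lemma}
\begin{proof}
By $Q$-locality, a polygon $Q$ contributes to $\Phi_j^\xi\sigma$ or $H_j^\xi\sigma$ only if it meets all three gaps and has at least four points. Call such a polygon \textit{active}. Let $m$ be the highest vertex of $G_2$, which is unique almost surely, and let $p=\xi(m)$.

Suppose that $Q$ is an active $B$-polygon, with $B=[s,t)\in\calB_j$. The whole of $G_2$ lies strictly between two points of $Q$, so all the heights in $G_2$ are less than $t$. At least one of them is at least $s$. Hence $p\in B$, and $m$ is a non-extreme point of $Q$. In particular $B$ is determined by $p$. As at most one $B$-polygon meets both $G_1$ and $G_2$, there is at most one active polygon. Since $R_Q$ and $H_{Q,Z}$ are bounded in degree $3$, it is enough to prove that
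\begin{equation}\label{eq:active}
\mathbb P(\text{an active polygon exists})\leq37/\kappa,\qquad\text{where }\kappa=\sqrt{2^j/K}.
\end{equation}
We may assume that $\kappa\geq7$, and we set $\eta=7/\kappa\leq1$.

We first show that the band containing $p$ is usually thin. As $p$ is the maximum of $n$ exponential variables,
\[
\mathbb P(p>\log n+\log\kappa)\leq1/\kappa,\qquad
\mathbb P(p<\log n-\log\kappa)\leq e^{-\kappa}\leq1/\kappa.
\]
If $|p-\log n|\leq\log\kappa$, then $f\geq1/(6K\kappa)$ on $[p-1,p+1]$. A subinterval of length $\eta$ then has mass at least $7/(6K\kappa^2)$, which exceeds $2^{-j}$. Therefore, outside an event of probability at most $2/\kappa$, the band of $\calB_j$ containing $p$ lies in $(p-\eta,p+\eta)$.

Assume that it does, and that an active polygon $Q$ exists. Since $Q$ has at least two non-extreme points, $m$ has a neighbor $m'$ in $Q$ whose height lies in $B$. All the vertices between $m$ and $m'$ are lower than $s$, and so lower than $p$. According to the gap containing $m'$, one of the following occurs.
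\begin{itemize}
\item[(a)] Some vertex of $G_2$ other than $m$ is higher than $p-\eta$.
\item[(b)] When $G_1$ is scanned away from $G_2$, we meet a vertex higher than $p-\eta$, and the first such vertex is lower than $p+\eta$.
\item[(c)] The same holds for $G_3$.
\end{itemize}
The difference between the two largest of $n\geq2$ independent exponential variables is exponential of mean $1$. Hence (a) has probability at most $\eta$. For (b), we condition on $p$ and on the position of the first vertex higher than $p-\eta$. Its height is $\max\{0,p-\eta\}$ plus an exponential variable, so (b) has probability at most $2\eta$. The same bound holds for (c). The total is at most $2/\kappa+5\eta=37/\kappa$, which is \eqref{eq:active}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:free}}
We prove a weighted inequality, which will be used again in the next subsection.

\begin{proposition}\label{prop:weighted}
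Let $\calD\subset\R$ be a set of $N\geq1$ numbers, and let $z=\sum a_\sigma\sigma$ be a $3$-chain that represents a cycle of $C_*(V)_F$. Then
\[
\Fill(z)\leq C\sum_\sigma|a_\sigma|\big(\log(2N)+\dist(\delta(\sigma),\calD)\big).
\]
\end{proposition}
\begin{proof}
We work in the coinvariants. The chain $z'=\psi z$ is a cycle of $(O_*)_F$. By Lemmas~\ref{lem:aligned}, \ref{lem:start} and \ref{lem:bisect},
\[
z=\Phi_Jz'+\partial\Big(hz+H'z'+\sum_{j=0}^{J-1}H_jz'\Big)
\]
for every $J$. The terms $hz$ and $H'z'$ have norm at most $C\sum|a_\sigma|$. By Lemma~\ref{lem:decay}, $\Phi_Jz'$ tends to $0$, and every $3$-simplex $\tau$ of $O_*$ satisfies
\[
\sum_{j\geq0}\|H_j\tau\|\leq C\sum_{j\geq0}\min\big\{1,\sqrt{K2^{-j}}\big\}\leq C\log(2K).
\]
If $\tau$ appears in $\psi\sigma$, then $\log(2K)=\log(2N)+\dist(\delta(\sigma),\calD)$. All the chains $H_jz'$ lie in one finite-dimensional space, since they are supported on the spans of the finitely many simplices of $z'$. Letting $J\to\infty$, we obtain a finite chain with boundary $z$ and with the required norm.
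\end{proof}

\begin{theorem}\label{thm:free}
There is a constant $C$ such that, for any free group $F$, every $3$-cycle $z$ of $C_*(F)_F$ that is a linear combination of $N\geq1$ simplices satisfies
\[
\Fill(z)\leq C\|z\|\log(2N).
\]
\end{theorem}
\begin{proof}
Let $T$ be a Cayley tree of $F$ and $\calD$ the set of the scales of the simplices of $z$, and apply Proposition~\ref{prop:weighted}.
\end{proof}

\subsection{Cyclic stabilizers}
To ignore framings and Seifert fibered pieces later on, we need a version for actions that are not free.

\begin{proposition}\label{prop:cyclic}
Let a finitely generated free group $F$ act on a set $U$ with finitely many orbits, and suppose that each stabilizer is trivial or infinite cyclic. Let $y\in C_4(U)$ be a chain whose boundary is equal in $C_3(U)_F$ to a sum of $n\geq0$ simplices. Then every invariant cocycle $c:C_4(U)\to\R$ of norm at most $1$ satisfies
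\[
|c(y)|\leq Cn\log(2+n).
\]
\end{proposition}
\begin{proof}
We replace each point of $U$ with an average of vertices of a tree. The average depends on a large parameter $M$, and the constants implicit in $O(\cdot)$ may depend on everything except $M$.

Let $u_1,\ldots,u_r$ represent the orbits, and let $a_i$ generate the stabilizer of $u_i$. Construct $T$ from a Cayley tree of $F$ by attaching $r$ new edges at each vertex $g$, with free ends $(g,1),\ldots,(g,r)$. Define an equivariant map $\rho:V\to U$ by $\rho(g,i)=gu_i$ and $\rho(g)=gu_1$. If $a_i=1$, let $\mu_{u_i}$ be the point mass at $(1,i)$. Otherwise, let $\ell_i$ be the translation length of $a_i$, and let $\mu_{u_i}$ be the uniform probability measure on
\[
\{(a_i^k,i)\mid M\leq k\ell_i\leq2M\}.
\]
For any other $u\in U$, choose $g_u$ with $u=g_uu_i$, and set $\mu_u=g_u\mu_{u_i}$. Extending multilinearly, we obtain a chain map $\mu:C_*(U)\to C_*(V)$ with $\rho\mu=\mathrm{id}$. It is nearly equivariant: $\|g\mu_u-\mu_{gu}\|=O(1/M)$ for fixed $g$ and $u$.

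By assumption, $\partial y$ differs from a sum $\tau_1+\cdots+\tau_n$ of simplices by a finite linear combination of chains of the form $g\tau-\tau$. Therefore, in $C_3(V)_F$,
\[
\partial\mu y=\mu\tau_1+\cdots+\mu\tau_n+e,
\]
where $\|e\|=O(1/M)$ and the simplices of $e$ have scales $O(\log M)$. The value of $\rho^*c$ on a $4$-chain of $C_*(V)_F$ depends only on its boundary, because $H_4(F;\R)=0$. Hence
\begin{equation}\label{eq:fill}
|c(y)|=|\rho^*c(\mu y)|\leq\Fill(\partial\mu y).
\end{equation}

We regard $\mu\tau_q$ as the expectation of a random simplex $\sigma$ with independent vertices, and examine its scale. Fix a base vertex $o$. Each vertex of $\sigma$ is either constant, or stays within $O(1)$ of the ray from $o$ to an end of $T$ that does not depend on $M$. In the latter case, its distance from $o$ is $k\ell_i+O(1)$, with $k\ell_i$ uniformly distributed on an arithmetic progression in $[M,2M]$. For large $M$, there are three cases.

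(i) No two vertices of $\sigma$ go to the same end. Then $\delta(\sigma)$ is a constant $\delta_q$.

(ii) Two vertices go to the same end, but no three do. Then $M-O(1)\leq d(\sigma)\leq4M+O(1)$, so $|\delta(\sigma)-\log M|\leq2$.

(iii) At least three vertices go to the same end. Up to $O(1)$, the four vertices lie on a geodesic, and $d(\sigma)$ is the difference between the distances from $o$ of two vertices going to that end. Thus $\delta(\sigma)\leq\log M+1$. By independence, and since there are at most six pairs of vertices, $\mathbb P(d(\sigma)\leq x)\leq18x/M$ for all $x\geq\sqrt M$. Let $t\geq1$. If $\delta(\sigma)$ is at distance more than $t$ from $\{0,\log M\}$, then $t<\frac12\log M$ and $d(\sigma)\leq Me^{-t}$. This has probability at most $18e^{-t}$.

Let $\calD$ consist of $0$, $\log M$ and the constants $\delta_q$. It has at most $n+2$ elements, and in each of the three cases the expectation of $\dist(\delta(\sigma),\calD)$ is at most $C$. Proposition~\ref{prop:weighted} now gives
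\[
\Fill(\partial\mu y)\leq Cn\log(2+n)+O\Big(\frac{\log M}M\Big).
\]
We conclude by \eqref{eq:fill}, letting $M\to\infty$.
\end{proof}

\section{Gromov norm from Kirby diagrams and shadows}
We first bound the Gromov norm of a closed $4$-manifold by that of a link exterior, and then produce such a link from a shadow.

\subsection{Link exteriors to Gromov norms}
\begin{lemma}\label{lem:pieces}
Let $E$ be a $3$-manifold whose boundary is empty or consists of tori. Then $E$ can be cut along disjoint tori into Seifert fibered pieces and triangulated pieces, so that the latter have at most $C\|E\|$ tetrahedra in total.
\end{lemma}
\begin{proof}
For prime $E$, this follows from (G1) and (G3). We may moreover assume that there is at least one Seifert fibered piece. If some torus is present, its collar will do. If not, we pass to the second barycentric subdivision and split off a regular neighborhood of an embedded edge loop, which multiplies the number of tetrahedra by at most a constant.

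To form the connected sum of two manifolds decomposed in this way, remove a fibered solid torus from a Seifert fibered piece of each. Glue the two new boundary tori to $P\times S^1$, where $P$ is a pair of pants, and fill the third boundary torus of $P\times S^1$ with a solid torus. We choose the gluings so that the $S^1$ factor is the meridian of all three solid tori. The result is the connected sum, and only Seifert fibered pieces have been added. The lemma follows from (G1).
\end{proof}

\begin{lemma}\label{lem:classes}
Let $E$ be as in Lemma~\ref{lem:pieces}. There are a triangulation of $E$ and a family of disjoint subcomplexes, called classes, such that
\begin{itemize}
\item every vertex lies in a class,
\item every class is a point, a circle or a copy of $T^2\times[0,1]$,
\item every component of $\partial E$ has a collar that is a class, and
\item all but at most $C\|E\|$ tetrahedra have an edge contained in a class.
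\end{itemize}
\end{lemma}
\begin{proof}
Take the decomposition of Lemma~\ref{lem:pieces}. Triangulate each Seifert fibered piece so that its projection to the base surface is simplicial. Insert a copy of $T^2\times[0,1]$ along each cutting torus and each boundary torus, and triangulate it compatibly with the adjacent pieces. The classes are these copies, the fibers over the interior vertices of the base surfaces, and all the remaining vertices. A tetrahedron of a Seifert fibered piece has two vertices with the same image in the base. The edge joining them lies in a fiber, and hence in a class. Thus the only exceptional tetrahedra are in the triangulated pieces.
\end{proof}

Consider a handle decomposition of a closed $4$-manifold $W$. Let $W_1$ be the union of the $0$- and $1$-handles and $W_3$ the union of the $3$- and $4$-handles. Both are $1$-handlebodies. Their intersection
\[
E=W_1\cap W_3
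\]
is the exterior in $\partial W_1$ of the attaching link of the $2$-handles. The boundary of $W_1$ is the union of $E$ and the attaching regions $S^1\times D^2$, and that of $W_3$ is the union of $E$ and the belt regions $D^2\times S^1$.

\begin{theorem}\label{thm:link}
There is a constant $C$ such that, for every closed $4$-manifold $W$ and every handle decomposition of $W$, the link exterior $E$ satisfies
\[
\|W\|\leq C\,\|E\|\log\big(2+\|E\|\big).
\]
\end{theorem}
\begin{proof}
Take the triangulation and the classes of Lemma~\ref{lem:classes}, and let $n\leq C\|E\|$ be the number of exceptional tetrahedra. A triangulation of the boundary of a compact PL manifold extends over the manifold. We can therefore extend the triangulation of $E$ first over the attaching and belt regions, and then over $W_1$, $W_3$ and the $2$-handles.

We enlarge the class at each component of $\partial E$ by adding the adjacent $2$-handle to it, and we make every vertex that is not yet in a class into a class of its own. The classes are now disjoint connected subcomplexes of $W$ with abelian fundamental groups. Let $U$ be the set of the components of their preimages in $\widetilde W$. Then $G=\pi_1(W)$ acts on $U$ with abelian stabilizers, and each vertex of $\widetilde W$ determines an element of $U$. Let $w\in C_4(U)$ be the chain in Theorem~\ref{thm:duality}, and let $c$ be an invariant cocycle of norm at most $1$. A simplex with an edge in a class gives a tuple with a repeated entry, and so it gives zero. In particular, the $2$-handles contribute nothing to $c(w)$.

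Let $i\in\{1,3\}$ and $F_i=\pi_1(W_i)$. The intersection of a class with $W_i$ is empty, a point, a circle, a copy of $T^2\times[0,1]$ or a solid torus. Let $U_i$ be the set of the components of the preimages of these intersections in the universal cover of $W_i$. The free group $F_i$ acts on $U_i$ with finitely many orbits. The stabilizers are abelian, and hence trivial or infinite cyclic. The inclusion $W_i\subset W$ induces a map $U_i\to U$ that is equivariant with respect to $F_i\to G$. So $c$ pulls back to an $F_i$-invariant cocycle $c_i$ of norm at most $1$. Let $y_i\in C_4(U_i)$ be the sum of the images of lifts of the oriented $4$-simplices of $W_i$. Then
\[
c(w)=c_1(y_1)+c_3(y_3).
\]

In $C_3(U_i)_{F_i}$, the boundary of $y_i$ is the sum of the images of the tetrahedra of $\partial W_i$. All of them vanish, except possibly the $n$ exceptional tetrahedra of $E$. By Proposition~\ref{prop:cyclic}, we have $|c_i(y_i)|\leq Cn\log(2+n)$. The theorem follows from Theorem~\ref{thm:duality}.
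\end{proof}

\subsection{Proof of Theorem~\ref{thm:shadow}}
The next lemma allows shadows with boundary, with regions of any topology and with arbitrary gleams.

\begin{lemma}\label{lem:shadow_link}
If $X$ is a shadow of a closed $4$-manifold $W$, then $W$ has a handle decomposition whose link exterior $E$ satisfies $\|E\|\leq(2v_8/v_3)\,c(X)$.
\end{lemma}
\begin{proof}
Remove a small open disk from the interior of every region of $X$, and denote the result by $X'$. Since $X'$ collapses onto a connected graph, $W_1=\pi^{-1}(X')$ is a $1$-handlebody. The preimages of the closures of the disks are $2$-handles attached to $W_1$, and $W\setminus\Int M_X$ is a $1$-handlebody by Definition~\ref{def:shadow}. This is a handle decomposition of $W$ with $E=\partial M_X\cap\pi^{-1}(X')$.

The manifold $E$ is a union along tori of circle bundles over the punctured regions, of solid tori over the components of $\partial X$, and of the pieces in Theorem~\ref{thm:CT}. All of them are Seifert fibered, except for hyperbolic pieces of total volume $2v_8\,c(X)$. The estimate follows from (G1) and (G2).
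\end{proof}

\begin{theorem}\label{thm:shadow}
There is a constant $C$ such that every closed $4$-manifold $W$ satisfies
\[
\|W\|\leq C\,\shco(W)\log\big(2+\shco(W)\big).
\]
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:shadow_link} to a shadow with $\shco(W)$ true vertices, and then apply Theorem~\ref{thm:link}.
\end{proof}

The same inequality holds for the special and the weighted shadow-complexities, since they are at least $\shco$.

\subsection{Examples}
Distinguishing the cases $\shco(W)\leq\|W\|$ and $\shco(W)>\|W\|$, we can rewrite Theorem~\ref{thm:shadow} as
\begin{equation}\label{eq:lower}
\shco(W)\geq\frac{\|W\|}{C\log(2+\|W\|)}.
\end{equation}
For a closed hyperbolic $4$-manifold, the Gromov norm here may be replaced with the volume.

\begin{corollary}\label{cor:covers}
Let $W$ be a closed $4$-manifold and $W'\to W$ a covering of degree $d$. Then
\[
\frac{d\,\|W\|}{C\log(2+d\,\|W\|)}\leq\shco(W')\leq d\,\shco(W).
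\]
\end{corollary}
\begin{proof}
The first inequality is \eqref{eq:lower}, as $\|W'\|=d\|W\|$. For the second one, let $X$ be a shadow of $W$. The fundamental groups of $X$ and of the complementary $1$-handlebody both surject onto $\pi_1(W)$, so their preimages in $W'$ are connected. Hence the preimage of $X$ is a shadow of $W'$ with $d\,c(X)$ true vertices.
\end{proof}

For example, let $\Sigma_g$ be the closed surface of genus $g$, and set $m=(g-1)(h-1)$ with $g,h\geq2$. The product $\Sigma_g\times\Sigma_h$ is a covering of degree $m$ of $\Sigma_2\times\Sigma_2$, whose Gromov norm is positive \cite{Gro82}. Therefore
\[
\frac m{C\log(2+m)}\leq\shco(\Sigma_g\times\Sigma_h)\leq Cm.
\]

We can also read a bound directly from a picture. A \textit{twist region} of a link diagram is a maximal chain of bigons, or a crossing that lies on no bigon.

\begin{corollary}
Suppose that a closed $4$-manifold $W$ has a Kirby diagram with $t$ twist regions, where the dotted circles are counted as part of the link. Then $\|W\|\leq Ct\log(2+t)$, regardless of the framings and of the number of crossings.
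\end{corollary}
\begin{proof}
Following \cite{Lac04}, encircle each twist region by a new unknot and remove all the full twists. The resulting link has a diagram with at most $5t$ crossings, so its exterior has Gromov norm at most $Ct$. The link exterior $E$ of the handle decomposition is a Dehn filling of this exterior. Now use (G2) and Theorem~\ref{thm:link}.
\end{proof}

\begin{remark}
\begin{enumerate}
\item By Corollary~\ref{cor:covers}, the right-hand side of Theorem~\ref{thm:shadow} cannot be replaced with a sublinear function of $\shco(W)$. We have not decided whether the logarithm is needed in Theorems~\ref{thm:link} and \ref{thm:shadow}.
\item In contrast to dimension $3$, there is no upper bound for $\shco(W)$ by a power of $\|W\|$. The $K3$ surface has Gromov norm $0$, and its shadow-complexity is positive by \cite{Mar11}.
\item The trisection genus is bounded by $\shco_{1/2}$ but not by $\shco$, as the connected sums of copies of $\mathbb{CP}^2$ show \cite{NO24}. For the Gromov norm, the true vertices alone suffice. Our results leave open whether $\|W\|$ is also bounded by a function of the trisection genus.
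\end{enumerate}
\end{remark}

\end{document}
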